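\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Coef}{Coef}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bx}{\mathbf x}

\title[Idealistic filtrations with one-dimensional singular loci]{Resolution of an idealistic filtration with one-dimensional singular loci in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

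\begin{document}

\begin{abstract}
Kawanoue and Matsuki solved the local resolution problem for an idealistic filtration on a smooth threefold in positive characteristic. We replace the bound on the ambient dimension by a bound on the singular locus. In any dimension and characteristic, there is a prescription of permissible blow ups which, after finitely many steps, either resolves the filtration or arrives at a singular locus of dimension at least two. Nothing is assumed about the invariant $\tau$, and the filtration need not be in the monomial case. As consequences, in every dimension $n$ we solve the monomial case with $\tau\geq n-2$, and the case of log canonical threshold at least $n-1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Outline of the paper}

The aim of this paper is to carry the termination theorem of Kawanoue--Matsuki \cite[Theorem 1]{KM1} over to ambient spaces of any dimension. Their reduction to the monomial case already works in all dimensions. Dimension 3 is used afterwards, in two ways: the singular locus consists of points and curves, and the coefficients of the leading generator are functions of only two variables. We prove that the first property alone is enough. Thus every obstruction to the local resolution problem has to pass through a singular locus which contains a surface.

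The closest earlier results restrict the number of variables, that is, the dimension $n-\tau$ of the directrix. Dimension two is the setting of the resolution of surfaces by Hironaka \cite{H2}, Cossart--Jannsen--Saito \cite{CJS}, Benito--Villamayor \cite{BV} and Hauser--Perlega \cite{HP2}. For idealistic filtrations, the case $\tau\geq n-2$ is announced, with the details deferred, in \cite[Remark 10]{KM1} and \cite[\S3.2]{KM2}. In dimension three, Cossart--Piltant \cite{CP} lower the multiplicity along a valuation for purely inseparable and for cyclic covers of degree $p$. In our theorem $n-\tau$ is arbitrary, and so are the levels of the generators.

We do not solve the general problem, since we prove nothing once a surface has appeared in the singular locus. As in \cite{KM1}, the statement is local. Unlike \cite{KM1}, we argue by a minimal counterexample and do not exhibit an invariant which drops after every single blow up.

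In \S2 we state the results and describe the argument. In \S3 we review coefficient systems. In \S4 we set up the general mechanism, which controls all the stages of dimension at least three. In \S5 we treat the last stage and finish the proof.

The base field $k$ is algebraically closed, of any characteristic.

\section{Overview}

Let $W$ be a smooth variety of dimension $n$ and $E$ a simple normal crossing divisor on $W$. Let $\cR\neq0$ be an idealistic filtration of i.f.g.\ type in the sense of \cite{KM1}. All we use is that $\cR$ is locally generated by a finite family $\cF$ of pairs $(f,a)$, where $f$ is a regular function and the level $a$ is a positive integer. We have
$$\Sing(\cR)=\{P\in W\mid \ord_P f\geq a\ \text{ for all }(f,a)\in\cF\}.$$
A center is \emph{permissible} if it is smooth, lies in $\Sing(\cR)$ and has normal crossings with $E$. After its blow up, the exceptional divisor $\{x=0\}$ is added to $E$, and the transformation of $\cR$ is generated by the pairs $(f/x^a,a)$.

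A \emph{position} is the germ of $(W,\cR,E)$ at a closed point $P\in\Sing(\cR)$. A \emph{successor} of it, under the blow up of a permissible center through $P$, is a closed point over $P$ in the new singular locus.

\begin{problem}[Local version, cf.\ {\cite[Remark 2]{KM1}}]
Each year we choose a permissible center in a Zariski neighborhood of the current point, and an opponent, the ``devil'', chooses a successor. Find a prescription for the centers under which the devil always runs out of successors after finitely many years.
\end{problem}

We call a position \emph{small} if $\dim_P\Sing(\cR)\leq1$.

\begin{theorem}\label{main}
Let $n$ and $\operatorname{char}(k)$ be arbitrary, and start from a small position. There is a prescription of permissible centers such that, whatever the devil chooses, after finitely many years either there is no successor or he has chosen a position which is not small.

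In particular, Problem 1 has a solution if all the positions which can be reached from the given one are small.
\end{theorem}

For a hypersurface $\{f=0\}$ of multiplicity $a$, take $\cF=\{(f,a)\}$. The theorem says that the multiplicity can be lowered locally, unless the $a$-fold locus acquires a component of dimension at least two on the way. Here are two cases in which the hypothesis can be checked at the start.

\begin{corollary}\label{cor}
Problem 1 has a solution, in any dimension $n$, in each of the following cases.
\begin{enumerate}
\item The position is small and its directrix has dimension at most $2$. This includes the monomial case of \cite[\S4.4]{KM1} with $\tau\geq n-2$.
\item Every divisorial valuation $v$ over a neighborhood of $P$ has log discrepancy at least $(n-1)v(\cR)$, where $v(\cR)=\min\{v(f)/a\mid (f,a)\in\cF\}$.
\end{enumerate}
\end{corollary}

The case solved by \cite[Theorem 1]{KM1} is the monomial case with $n=3$ and $\tau=1$.

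We now describe the argument.

In \S4.1 we imitate the descent in dimension from characteristic zero, by coefficient and companion constructions (cf.\ \cite{V}, \cite{BM}, \cite{EH}). The old boundary components are treated as in \cite{KM1}. The outcome is called a tower. Its subspaces are only required to be tangent to the directrices, so they have no maximal contact and must be tilted after a blow up.

In \S4.2 and \S4.3 we show that the tilting does no harm. At a small position, the equations of the subspaces of dimension at least three have weight less than $1$ along each exceptional divisor, while the tilting adds terms of weight $1$. Hence the invariant of the tower does not increase.

In \S5 we study the last stage, where the main case is a surface. Here the residual order does jump. The jump may be caused by a variable from any of the earlier stages, and then it can be arbitrarily large. For example, let $p\geq5$, $q=p^e$ and
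$$f=z^q+x^{q-2}\bigl(w^3+x^2(1+y)^{q/p}\bigr).$$
The $q$-fold locus is a line. Using $z+x$ in place of $z$ changes the bracket into $w^3+x^2y^{q/p}$. Thus the exponent of $y$, divided by the level $3$, jumps from $0$ to $q/(3p)$. We attach a polygon to each stage which can be cleaned (\S5.2) and give the procedure (\S5.3). In \S5.4 we prove that essentially only one stage can cause a jump at a given time, and that successive harmful jumps come from earlier and earlier stages. This yields termination.

\section{A quick review on coefficient systems}

Let $A$ be a ring of formal power series over $k$. By \emph{coordinates} we mean a regular system of parameters. A \emph{system} in $A$ is a finite family $S$ of pairs $(g,a)$ with $g\in A$ (possibly $0$) and $a\in\mathbb Z_{>0}$. Two systems with the same index set and levels can be subtracted termwise.

Our valuations are monomial in suitable coordinates, with nonnegative real weights. We put $\nu(S)=\min \nu(g)/a$. This defines in particular the order $\ord S$ at the closed point, and the order $\ord_C S$ along a coordinate subspace $C$.

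Suppose $\ord S\geq1$. For $(g,a)\in S$, let $\In(g)$ be the part of $g$ of degree $a$. The \emph{directrix} $\Dir(S)$ is the linear space of the tangent vectors $c$ such that all the $\In(g)$ are invariant under translation by all multiples of $c$. A set $Z$ of coordinates is \emph{adapted} to $S$ if $\Dir(S)=\{Z=0\}$. In that case each $\In(g)$ lies in $k[Z]$.

If $A=B[[Z]]$, we write $g=\sum g_IZ^I$ and define a system in $B$ by
$$\Coef_Z(S)=\{(g_I,a-|I|)\mid (g,a)\in S,\ |I|<a\}.$$
Let $\nu$ be monomial in $Z$ and coordinates of $B$, with the same weight $\rho$ on all of $Z$. Directly from the definitions,
\begin{equation}\label{coef}
\nu(S)\geq\rho\iff\nu(\Coef_ZS)\geq\rho,\qquad
\nu(S)>\rho\ \Longrightarrow\ \nu(\Coef_ZS)>\rho .
\end{equation}

The locus $\Sing(\cR)$ is cut out by the Hasse derivatives of order less than $a$ of the generators $(f,a)$. So a formal coordinate subspace $C$ with $\ord_C\cF\geq1$ lies in the completion of $\Sing(\cR)$. At a small position we get
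\begin{equation}\label{small}
\ord_C\cF\geq1\ \Longrightarrow\ \dim C\leq1 .
\end{equation}

\begin{lemma}\label{fiber}
Let $C$ be the closed point or a coordinate axis, with $\ord_CS\geq1$. Let $F$ be the closed fiber of the blow up of $C$, let $P'\in F$ be a closed point, and let $x$ be a coordinate generating the exceptional ideal at $P'$. For $(g,a)\in S$, the restriction $(g/x^a)|_F$ is the dehomogenization of $\In(g)$. If each of these restrictions has order at least $a$ at $P'$, then $P'$ is a direction in $\Dir(S)$.
\end{lemma}

\begin{proof}
The form $\In(g)$ involves only the variables vanishing on $C$, and all other terms of $g/x^a$ vanish on $F$. A form of degree $a$ with multiplicity at least $a$ at $(1:0:\dots:0)$ does not involve the first variable.
\end{proof}

\section{The general mechanism}

\subsection{Towers and their invariant}

Fix a position, and fix the generators $\cF$.

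\begin{defn}
A \emph{frame} of height $m\geq1$ consists of
\begin{itemize}
\item power series rings $\widehat{\mathcal O}_{W,P}=A_0\supset A_1\supset\dots\supset A_m$, with sets of coordinates $Z_j$ such that $A_{j-1}=A_j[[Z_j]]$;
\item sets $E_0\supset E_1\supset\dots\supset E_m$, where $E_0$ is the set of all components of $E$ through $P$, with equations $x_D$ such that $x_D\in A_j$ for $D\in E_j$;
\item for $1\leq j<m$, a monomial $M_j=\prod_{D\in E_j}x_D^{r_{j,D}}$ with rational $r_{j,D}\geq0$, and a rational number $d_j>0$.
\end{itemize}
These data define systems in $A_j$ by $K_0=\cF$ and
\begin{align*}
J_j&=\Coef_{Z_j}\bigl(K_{j-1}\cup\{(x_D,1)\mid D\in E_{j-1}\setminus E_j\}\bigr) &&(1\leq j\leq m),\\
\Res_j&=\{(g^{L_j}/M_j^{L_ja},\ L_jad_j)\mid (g,a)\in J_j\},\quad K_j=J_j\cup\Res_j &&(1\leq j<m),
\end{align*}
where $L_j$ is the factorial of the largest level in $K_{j-1}$. We require that $L_jr_{j,D}$ and $L_jd_j$ are integers and that the quotients lie in $A_j$. We also require:

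\smallskip
\noindent$(\dagger)$\quad some $(g,a)\in\Res_j$ contains a monomial of degree $a$ in the variables $Z_{j+1}$ alone.
\end{defn}

We put $V_j=\{Z_1=\dots=Z_j=0\}$, $e_j=\dim A_j$ and $s_j=\#(E_{j-1}\setminus E_j)$. The set $Z_1$ may be empty. At a small position, \eqref{coef} and \eqref{small} give $J_j\neq0$ whenever $e_j\geq2$.

\begin{defn}
A frame at a small position is a \emph{tower} if each $Z_j$ is adapted to $K_{j-1}$, and if for $1\leq j<m$ we have
$$e_j\geq3,\qquad r_{j,D}=\ord_DJ_j,\qquad d_j=\ord J_j-\ord M_j .$$
If $e_m\geq3$, the same formulas define $M_m$ and $d_m\geq0$. The tower $T$ is \emph{complete} if $e_m\leq2$ or $d_m=0$. In that case we set
$$\inv(T)=(e_1,s_1,d_1)\cdots(e_{m-1},s_{m-1},d_{m-1})
\begin{cases}(e_m,s_m)&\text{if }e_m\leq2,\\ (e_m,s_m,0)&\text{if }e_m\geq3.\end{cases}$$
\end{defn}

In a tower all $J_j$ and $K_j$ have order at least $1$, by \eqref{coef}, and $\Res_j$ has order exactly $1$. So $(\dagger)$ follows from adaptedness, and $e_{j+1}<e_j$ for $j\geq1$.

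A tower which is not complete can be extended: choose $Z_{m+1}$ adapted to $K_m$, choose complementary coordinates to define $A_{m+1}$, and put $E_{m+1}=\emptyset$. The same recipe produces a tower of height $1$. Hence complete towers exist, and every tower extends to a complete one.

We order the values of $\inv$ lexicographically. For fixed $n$ and fixed levels of $\cF$ they form a well-ordered set. Indeed $m\leq n+1$, and $d_j\in L_j^{-1}\mathbb Z_{\geq0}$, where $L_j$ is determined by the preceding entries.

\subsection{Weights}

Consider a frame and an index $h\leq m$. Let $\nu$ be monomial in $Z_1,\dots,Z_h$ and coordinates of $A_h$, and let it come with numbers $\rho_j\geq0$ such that each $z\in Z_j$ has weight $\rho_j$. We call $\nu$ \emph{good of depth $h$} if
$$\nu(J_j)\geq\rho_j\quad(j\leq h),\qquad
\rho_j\geq\max\{\rho_{j+1},\ \nu(M_j)+d_j\rho_{j+1}\}\quad(j<h).$$

Suppose $J_h\neq0$. A monomial valuation $\mu$ of $A_h$ extends to a valuation $\nu=\mu^\uparrow$ by setting $\rho_j=\nu(J_j)$ for $j=h,h-1,\dots,1$ in turn. By \eqref{coef} we have $\nu(K_j)\geq\rho_{j+1}$, so $\mu^\uparrow$ is good. By $(\dagger)$ we have $\nu(\Res_j)\leq\rho_{j+1}$, so
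\begin{equation}\label{rec}
\rho_j=\nu(M_j)+d_j\rho_{j+1}\qquad(j<h).
\end{equation}

\begin{lemma}\label{light}
Consider a frame at a small position with $e_h\geq3$. For any coordinate $x$ of $A_h$, the valuation $\ord_x^\uparrow$ has $\rho_j<1$ for all $j\leq h$.
\end{lemma}

\begin{proof}
Otherwise take the largest $j$ with $\rho_j\geq1$. The weights of $Z_{j+1},\dots,Z_h$ are less than $1$. Hence $J_j$ has order at least $1$ along $\{x=Z_{j+1}=\dots=Z_h=0\}$. By \eqref{coef} and the inclusions $J_i\subset K_i$, the system $\cF$ has order at least $1$ along $V_h\cap\{x=0\}$. This contradicts \eqref{small}.
\end{proof}

\begin{lemma}\label{compare}
Let $\nu$ be good of depth $h$, and let $j\leq h$. For $i\leq j$, replace each $z\in Z_i$ by $z-\varphi_z$, where $\varphi_z$ is a non-unit of $A_i$ with $\nu(\varphi_z)\geq\rho_i$. Let $J_i',K_i'$ be the systems computed in the new coordinates with the same $M_i$ and $d_i$, as far as they are defined.
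\begin{enumerate}
\item We have $\nu(J_j')\geq\rho_j$, and $\nu(K_j')\geq\rho_{j+1}$ if $j<h$.
\item If $\nu(\varphi_z)>\rho_i$ for all $z\in Z_i$ and $i\leq j$, then $\nu(J'_j-J_j)>\rho_j$, and $\nu(K'_j-K_j)>\rho_{j+1}$ if $j<h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The valuation $\nu$ is monomial in the new coordinates too, with the same weights. We use induction on $j$, starting from $K_0'=K_0$.

(1) We have $\nu(K'_{j-1})\geq\rho_j$, and $\nu(x_D)\geq\rho_j$ for $D\in E_{j-1}\setminus E_j$. So $\nu(J'_j)\geq\rho_j$ by \eqref{coef}. The inequalities between the $\rho_i$ then give $\nu(K'_j)\geq\rho_{j+1}$.

(2) Let $(g,a)$ and $(g',a)$ be corresponding pairs from which $J_j$ and $J'_j$ are extracted. Then $\nu(g)\geq a\rho_j$ and $\nu(g'-g)>a\rho_j$. Hence $g'(Z_j+\varphi)-g(Z_j)$ has value greater than $a\rho_j$, and \eqref{coef} gives the first claim. For corresponding members of $J_j$ and $J'_j$ of level $a$, and $L=L_j$, it follows that
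$$\nu\bigl((g'^{L}-g^{L})/M_j^{La}\bigr)>La\,(\rho_j-\nu(M_j))\geq Lad_j\rho_{j+1}.$$
This gives the second claim.
\end{proof}

\subsection{Behavior of the invariant under blow up}

Let $T$ be a complete tower, and let $Y$ be coordinates of $A_m$ containing the equations of $E_m$. An \emph{admissible} center $C$ is either the point $P$, or the $u$-axis in $V_m$ for some $u\in Y$, provided that $\ord_CJ_m\geq1$. If $C=P$, all references to $u$ below are to be omitted.

By \eqref{coef}, all $J_j$ and $K_j$ have order at least $1$ along $C$, and $C$ lies in every $D\in E_0\setminus E_m$. Thus $C$ lies in the singular locus, and in every component of $E_0$ except possibly $\{u=0\}$. We call $C$ \emph{algebraic} if it is the completion of a smooth subvariety of a Zariski neighborhood of $P$. That subvariety is then a permissible center.

Blow up an algebraic admissible center, and let $P'$ be a successor. Choose a coordinate $x$ generating the exceptional ideal at $P'$, from the smallest possible ring $A_l$. The fiber over $P$ is $F=\{x=u=0\}$.

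Suppose that $P'$ lies on the strict transforms of $V_h$ and of all $D\in E_0\setminus E_h$. Then $x\in A_h$, and we obtain the \emph{transformed frame} $T^t$ of height $h$ as follows:
\begin{itemize}
\item $A_j^t$ is the completed local ring of the blow up of $\operatorname{Spec}A_j$, and $Z_j^t=Z_j/x$;
\item $E^t_j$ consists of $\{x=0\}$ and the strict transforms through $P'$ of the members of $E_j$;
\item $d_j$ is unchanged, and $M_j^t=x^{d_j-1}M_j$, with the unit factors dropped.
\end{itemize}
Since $\ord_C\Res_j=1$, the exponent of $x$ in $M_j^t$ is $\ord_CM_j+d_j-1=\ord_CJ_j-1\geq0$. The systems $J_j^t,K_j^t$ of $T^t$ consist of the transforms $(g/x^a,a)$ of the members of $J_j,K_j$, up to unit factors from $A_h^t$. Such factors commute with the formation of coefficients and affect no orders, so we ignore them. Condition $(\dagger)$ holds by Lemma \ref{fiber}. In $A^t_h$ we only use coordinates which contain $x$, $u$ and the equations of $E_h^t$.

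\begin{proposition}\label{transport}
Assume that $P'$ is small and carries no complete tower with invariant smaller than $\inv(T)$.
\begin{enumerate}
\item The point $P'$ lies on the strict transforms of $V_m$ and of all $D\in E_0\setminus E_m$.
\item There are linear forms $\ell_z$ in $x$ and $u$ such that replacing each $z\in Z_j^t$ by $z-\ell_z$ turns $T^t$ into a complete tower $T'$ with $\inv(T')=\inv(T)$. Its monomials are the $M_j^t$, also for $j=m$ if $e_m\geq3$.
\item For $z\in Z_j^t$ and every good valuation $\nu$ of $T^t$ of depth at least $j$, we have $\nu(\ell_z)\geq\rho_j$.
\item If some $M_i^t$ with $i\geq j$ involves a component other than $\{x=0\}$ and $\{u=0\}$, then $\ell_z=0$ for all $z\in Z_j^t$.
\end{enumerate}
\end{proposition}

\begin{proof}
By induction on $h$ we prove the assertions for the first $h$ stages, together with
$$(*_h)\qquad K'_h|_F=K^t_h|_F\quad\text{if } h<m.$$
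Primes refer to the new coordinates, and $(*_0)$ is trivial. Since every tower can be completed, the assumption forbids a first drop in any entry of the invariant.

\smallskip
Step 1. \emph{The entry $e_h$.}

The system $K'_{h-1}$ has order at least $1$. By $(*_{h-1})$ and Lemma \ref{fiber}, the point $P'$ lies on the strict transform of $V_h$. Moreover $g'|_F=\In(g)(Z^t_h)$ for corresponding members $g'$ of $K'_{h-1}$ and $g$ of $K_{h-1}$.

A tangent vector having only $Z_h^t$-components is tangent to $F$. As $Z_h$ is adapted to $K_{h-1}$, no nonzero vector of this kind lies in $\Dir(K'_{h-1})$. Hence $\dim\Dir(K'_{h-1})\leq e_h$. A strict inequality would give a tower with smaller $e_h$, by taking an adapted set and $E'_h=\emptyset$. So equality holds, and $\Dir(K'_{h-1})$ is a graph $\{Z_h^t=\ell\}$, with $\ell$ linear in the coordinates of $A^t_h$. Therefore
\begin{equation}\label{tilt}
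\In(g')=\In(g)(Z_h^t-\ell).
\end{equation}
Restricting to $F$ and using adaptedness again, we find $\ell|_F=0$. So the $\ell_z$ are linear forms in $x$ and $u$.

\smallskip
Step 2. \emph{The entry $s_h$.}

With $Z_h^t-\ell$ and $E_h^t$ we have a tower of height $h$. Its entry $s_h$ would be smaller if the strict transform of some $D\in E_{h-1}\setminus E_h$ missed $P'$. So this does not happen, and $T^t$ is defined up to height $h$.

\smallskip
Step 3. \emph{The size of the forms $\ell_z$.}

Let $\nu$ be good of depth $h$. We prove (3) by induction on $j\leq h$. Lemma \ref{compare} gives $\nu(K'_{j-1})\geq\rho_j$. Suppose $\nu(x)<\rho_j$, and let $c$ be the vector of the coefficients of $x$ in the $\ell_z$, $z\in Z_j^t$. By \eqref{tilt} at stage $j$, the terms of $\In(g)(Z_j^t-cx)$ occur in $g'$. They have value at least $a\rho_j$, so none of them involves $x$. Hence $c=0$. The same applies to $u$, and (3) follows.

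For (4), let $D$ be such a component. The valuation $\ord_D^\uparrow$ of depth $i$ has $\rho_j\geq\rho_i>0$, and it has value $0$ on every nonzero linear form in $x$ and $u$. Now apply (3).

\smallskip
Step 4. \emph{The entry $d_h$, when $e_h\geq3$.}

For $D\in E^t_h$, Lemma \ref{compare} (1) applied to $\ord_D^\uparrow$ gives $\ord_DJ'_h\geq\ord_DJ^t_h$. So $M^t_h$ divides $M'_h$.

Take $(g,a)\in J_h$ with $\ord g=a\ord J_h$, and put $L=L_h$ and $G=g^L/M_h^{La}$. Then $G$ has order $Lad_h$ both at $P$ and along $C$. (If $d_h=0$, it is a unit.) Hence $G^t=(g^t)^L/(M_h^t)^{La}$ restricts on $F$ to a nonzero polynomial of degree at most $Lad_h$.

Write $\rho_j^x,\rho_j^u,\rho_j^F$ for the weights of the valuations $\ord_x^\uparrow,\ord_u^\uparrow,\ord_F^\uparrow$ of depth $h$. Since $G^t|_F\neq0$, in each of the three cases $\rho_h$ is the value of $M^t_h$. We claim that
$$\ord_F(\ell_z)>\rho_j^F\qquad(z\in Z_j^t,\ j\leq h).$$
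Suppose $\ell_z\neq0$. By (4), the monomials $M^t_j,\dots,M_h^t$ involve only $x$ and $u$. So $\rho_j^F=\rho^x_j+\rho^u_j$ by \eqref{rec}. If $\ell_z$ involves $x$, then $\rho^u_j=0$ by (3). If it involves $u$, then $\rho_j^x=0$. In both cases Lemma \ref{light} gives $\rho_j^F<1=\ord_F(\ell_z)$, as claimed.

By Lemma \ref{compare} (2) we get $\ord_F(J'_h-J^t_h)>\ord_FM^t_h$. Thus neither the members of $J_h^t$ nor the quotients $(g^t)^L/(M^t_h)^{La}$ change on $F$ when we pass to the new coordinates. Looking at $G^t$, we obtain $\ord J'_h\leq\ord M^t_h+d_h$. So $d'_h\leq d_h$, with equality only if $M'_h=M_h^t$. By assumption equality holds, and $(*_h)$ follows.

This completes the proof of Proposition \ref{transport}.
\end{proof}

\subsection{Reduction to the last stage}

Confine the devil to small successors. Call a small position \emph{bad} if no prescription defeats this confined devil. Theorem \ref{main} says that no position is bad. At a bad position every permissible center has a bad successor, since otherwise we would win by choosing that center.

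From now on we assume that a bad position exists. Among all the bad positions with the same $n$ and the same levels of generators, and all complete towers on them, take the least value of $\inv$. We call \emph{minimal} a complete tower with this value at such a position.

A \emph{move} consists of blowing up an algebraic admissible center of a minimal tower, and passing to a bad successor with the tower $T'$ of Proposition \ref{transport}. That tower is again minimal. After a move we use the coordinates $z/x-\ell_z$, and on $V_m$ the usual chart coordinates $x$, $u$ and $y/x-c_y$ with $c_y\in k$.

Consider a sequence of moves beginning with the blow up of a point $P_0$. In each later year the maximal ideal of $P_0$ generates the ideal of a monomial in $Y$. The variables dividing this monomial are called \emph{vertical}.

\begin{lemma}\label{alg}
\ \begin{enumerate}
\item In such a sequence, an admissible axis on which some vertical variable vanishes is algebraic.
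\item Any admissible axis becomes algebraic after finitely many blow ups of the closed points of its strict transforms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W_0$ be the ambient space of $P_0$, and let $P_i\in W_i$ be the current point. Let $B$ be the local ring of $W_i\times_{W_0}\operatorname{Spec}\widehat{\mathcal O}_{W_0,P_0}$ at $P_i$. By induction on $i$, all our coordinates lie in $B$. So the axis is defined by a regular quotient of $B/\mathfrak m_{P_0}B=\mathcal O_{W_i,P_i}/\mathfrak m_{P_0}\mathcal O_{W_i,P_i}$.

(2) The position is small, so the axis is a branch of an algebraic curve in the singular locus. Point blow ups resolve that curve.
\end{proof}

\section{Detailed discussion on the last stage}

\subsection{Case analysis according to the dimension $e_m$}

We derive a contradiction for each value of $e_m$.

\medskip
\noindent\fbox{\textbf{Case}: $e_m=0$}
\smallskip

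After the blow up of $P$ the strict transform of $V_m$ is empty. This contradicts Proposition \ref{transport} (1).

\medskip
\noindent\fbox{\textbf{Case}: $e_m\geq3$}
\smallskip

Here $d_m=0$. Write $M_m=\prod_{y\in Y}y^{r_y}$, with $r_y\in L_m^{-1}\mathbb Z_{\geq0}$. By \eqref{small}, any $e_m-2$ of the exponents have sum less than $1$. A move in the $x$-chart replaces $r_x$ by $\ord_CM_m-1$. Each other exponent stays the same, or becomes $0$ if its component is left behind. If $C$ is an axis, then $\ord_CM_m-1<r_x$.

First blow up the point. Let $H$ be the sum of the exponents of the non-vertical variables.

Suppose $H\geq1$. Then there is exactly one vertical variable $u$, all the other variables have positive exponents, and the $u$-axis is admissible. If it is algebraic, we blow it up, and $H$ drops. If not, we blow up the point. Then $H$ drops unless all the non-vertical components survive. In the latter event all $\ell_z$ vanish by Proposition \ref{transport} (4), and the new axis is the strict transform of the old one. By Lemma \ref{alg} (2) this cannot go on forever. So we reach $H<1$.

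From then on we blow up an admissible axis if there is one, and the point otherwise. These centers are algebraic by Lemma \ref{alg} (1). Their exceptional divisors are vertical, so $H$ stays below $1$. When the center is the point, the $x$-axis is not admissible, so again $\ord_CM_m-1<r_x$. Thus $\ord M_m$ drops at every move, forever, which is absurd.

\medskip
\noindent\fbox{\textbf{Case}: $e_m=1$ or $2$}
\smallskip

These cases occupy the rest of \S5.

\subsection{``Cleaning'' and the polygons}

We adapt Hironaka's characteristic polygon and his preparation of vertices \cite{H1} to a situation where the variables to be cleaned have different weights.

\medskip
\noindent\fbox{SITUATION}
\smallskip

The tower $T$ is minimal, and $\bx=(x)$ or $(x,y)$ are coordinates of $A_m$ containing the equations of $E_m$. Let $j_0\geq1$ be the least index such that $M_j$ involves only components in $E_m$ for all $j_0\leq j<m$. We call $j_0,\dots,m$ the \emph{active} indices. They do not change under moves, and $\ell_z=0$ at the other indices by Proposition \ref{transport} (4).

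For active $j<m$ write $M_j=\bx^{r_j}$. Define affine maps of $\mathbb R^{e_m}$ by
$$\Phi_m(v)=v,\qquad\Phi_j(v)=r_j+d_j\Phi_{j+1}(v),$$
and write $\Phi_j(v)=w_j+\kappa_jv$. The numbers $\kappa_j>0$ do not change under moves. We write $|v|$ for the sum of the entries of $v$. If $e_m=2$, we call $v_2$ the \emph{height} of $v=(v_1,v_2)$.

An active $j<m$ is \emph{neutral} if $M_j=1$ and $d_j=1$. This property is also unchanged by moves. We divide the active indices into \emph{groups}, by joining $j$ to $j+1$ whenever $j$ is neutral. The map $\Phi_j$ is the same throughout a group.

\medskip

For a weight vector $\mu\geq0$ on $\bx$ and a number $\rho\geq0$, let $\nu=\nu_{\mu,\rho}$ be the valuation of $A_{j_0-1}$ which gives $Z_j$ the weight $\rho_j=\langle\mu,w_j\rangle+\kappa_j\rho$. Then $\mu(J_m)\geq\rho$ holds if and only if
\begin{equation}\label{conds}
\nu(K_{j_0-1})\geq\rho_{j_0},\qquad \nu(x_D)\geq\rho_j\ \ (D\in E_{j-1}\setminus E_j),\qquad\rho_j\geq\rho_{j+1}\ \ (j<m)
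\end{equation}
for all active $j$. This follows from \eqref{coef} by descending induction. Indeed $(\dagger)$ gives $\nu(J_j)\leq\rho_j$ for $j<m$, so $\nu(K_j)\geq\rho_{j+1}$ is equivalent to $\nu(J_j)\geq\rho_j\geq\rho_{j+1}$. When \eqref{conds} holds, $\nu$ extends to a good valuation of depth $m$, by $\rho_j=\nu(J_j)$ for $j<j_0$.

The conditions \eqref{conds} form a finite list $\cG$ of inequalities $\nu_{\mu,\rho}(g)\geq\lambda(\mu,\rho)$ with $\lambda$ linear; for the last ones take $g=1$. Each term of such a $g$ has a \emph{type} $(b,\varepsilon)$, defined by
$$\nu_{\mu,\rho}(\text{term})-\lambda(\mu,\rho)=\langle\mu,b\rangle-\varepsilon\rho .$$
Taking $\rho=0$ shows $b\geq0$. Let $\Delta$ be the convex hull of the sets $b/\varepsilon+\mathbb R_{\geq0}^{e_m}$, over all terms with $\varepsilon>0$. By the equivalence above, $\Delta$ is the Newton polygon of $J_m$, that is, $\min_{v\in\Delta}\langle\mu,v\rangle=\mu(J_m)$. Its vertices lie in $L_m^{-1}\mathbb Z^{e_m}$. We put $\Delta_j=\Phi_j(\Delta)$. The inequalities $\rho_j\geq\rho_{j+1}$ give
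\begin{equation}\label{nested}
\Delta_{j_0}\subset\dots\subset\Delta_m=\Delta .
\end{equation}
All this applies to transformed frames as well. For a tower, moreover, $|v|\geq1$ on $\Delta$.

The terms of type $(0,0)$ form the \emph{core}; it consists of one polynomial for each member of $\cG$. The terms with $b=\varepsilon v$, the core included, are the \emph{terms at $v$}.

\begin{defn}
A \emph{cleaning} replaces each $z\in Z_j$, $j$ active, by $z-\varphi_z$, where $\varphi_z$ is a non-unit of $A_m$ with all its exponents in $\Delta_j$. A vertex $v$ of $\Delta$ is \emph{removable} if, after some cleaning with $\varphi_z=c_z\bx^{\Phi_j(v)}$, $c_z\in k$, it no longer lies in the polygon computed from $\cG$. The tower is \emph{prepared} if no vertex is removable.
\end{defn}

Substituting $\bx^{\Phi_j(v)}$ for one factor $z\in Z_j$ of a term adds $\kappa_j(v,1)$ to its type. So a cleaning preserves the core and can only shrink $\Delta$. At a vertex $v$, the new terms depend only on the old terms at $v$ and on the coefficients of $\bx^{\Phi_j(v)}$ in the $\varphi_z$. Hence \emph{a non-removable vertex survives every cleaning and stays non-removable.}

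\begin{lemma}\label{num}
Put $\omega_j=|w_j|+\kappa_j$. For a minimal tower and active $j$, the following hold.
\begin{enumerate}
\item If $j<m$ is not neutral, then $|r_j|+d_j>1$.
\item The entries of $w_j$ are less than $1$.
\item We have $\omega_j=1$ in the group of $m$, and $1<\omega_j<2$ in the other groups.
\item Let $(c_z)$ be a nonzero vector supported on the variables of one group, and let $\xi$ be an indeterminate. The core is not invariant under $z\mapsto z+c_z\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|r_j|+d_j=\ord J_j\geq1$. If equality holds, some member of $J_j$ has a nonzero initial form. It lies in $k[Z_{j+1}]$, so $M_j=1$ and $d_j=1$.

(2) We have $w_m=0$. For $j<m$, \eqref{rec} shows that the entries of $w_j$ are the weights $\rho_j$ of $\ord_x^\uparrow$ and $\ord_y^\uparrow$ of depth $m-1$. Apply Lemma \ref{light}.

(3) We have $\omega_m=1$ and $\omega_j=|r_j|+d_j\omega_{j+1}$, so (1) gives everything except the upper bound. Make a move centered at the point. The entry of the new $w_j$ at the exceptional variable is $\omega_j-1$. Apply (2) to the new tower.

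(4) Choose $\mu>0$ and $0<\rho<\mu(J_m)$, with $\rho$ and the entries of $\mu$ linearly independent over $\mathbb Q$. The core then consists of the terms for which the inequalities \eqref{conds} are equalities. Let $j$ be the first index with $c|_{Z_j}\neq0$.

Consider the parts of weight $a\rho_j$ of the members $(g,a)$ of $K_{j-1}$. They are zero, or are obtained from the core by taking coefficients with respect to $Z_{j_0},\dots,Z_{j-1}$, raising to powers and dividing by monomials in $\bx$. If the core were invariant, they would be invariant too. Set all variables outside the given group equal to zero in them. What remains are the forms $\In(g)\in k[Z_j]$. Their invariance contradicts the adaptedness of $Z_j$.
\end{proof}

\begin{lemma}\label{prepare}
Every minimal tower can be turned by a cleaning into a prepared minimal tower with the same $M_j$ and $d_j$.
\end{lemma}

\begin{proof}
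Step 1. \emph{A vertex $v$ with $|v|=1$ is not removable.}

We have $|\Phi_j(v)|=\omega_j$. By Lemma \ref{num} (3), a nontrivial cleaning at $v$ moves only the group of $m$, and $\bx^v$ is a variable, say $x$. The new coordinates define a frame, because the indices below $m$ in this group are neutral. Let $j$ be the first index which is moved. By adaptedness, $\In(g)(Z_j+cx)$ involves $x$ for some member $g$ of $K_{j-1}$. So some $(g',a')\in J'_j$ contains the monomial $x^{a'}$. The same then holds for $J'_m$, and $v$ remains in the polygon.

\smallskip
Step 2. \emph{A cleaning with exponents in $\Phi_j(\Delta\cap\{|v|>1\})$ gives a minimal tower with the same $M_j$ and $d_j$.}

We use induction on the active index $j<m$, and Lemma \ref{compare} in depth $j$. By \eqref{rec}, the weights of $\ord_x^\uparrow$ and $\ord_y^\uparrow$ at an active index $i$ are at most the entries of $w_i$. Hence $M_j$ divides $M'_j$. The weight of $\ord^\uparrow$ at $i$ is at most $\omega_i$, while $\ord\varphi_z>\omega_i$. Hence $\ord(J'_j-J_j)>\ord J_j$.

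So $d'_j\leq d_j$, and minimality forces $d'_j=d_j$ and $M'_j=M_j$. Moreover $K'_j$ has the same initial forms as $K_j$. Since all $\varphi_z$ have order at least $2$, adaptedness is preserved at every stage.

\smallskip
Step 3. \emph{Iteration.}

Repeatedly remove a removable vertex $v$ with least $|v|$. The removed vertices are distinct points of $L_m^{-1}\mathbb Z_{\geq0}^{e_m}$. If the process is infinite, then $|v|\to\infty$, and the cleanings converge to one of the kind in Step 2. Any vertex of the limit polygon is a vertex, with the same terms, at all late stages. By our choice of $v$, it is not removable.
\end{proof}

\subsection{Description of the procedure}

A move is \emph{toric} if the successor is the origin of a chart for the coordinates $\bx$. Every move centered at an axis is toric. If $e_m=2$, we associate to the four kinds of toric moves the maps sending $(v_1,v_2)$ to
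\begin{align*}
&(v_1+v_2-1,\ v_2),\quad (v_1,\ v_1+v_2-1) &&\text{(the point; $x$-chart, $y$-chart)},\\
&(v_1-1,\ v_2),\quad (v_1,\ v_2-1) &&\text{(the axes $\{x=0\}$, $\{y=0\}$ in $V_m$)}.
\end{align*}
If $e_m=1$, the map for the point is $v\mapsto v-1$.

\begin{lemma}\label{toric}
A toric move takes a prepared tower to a prepared tower. Each new $\Delta_j$ is the image of the old one under the associated map, plus $\mathbb R^{e_m}_{\geq0}$. The forms $\ell_z$ constitute a cleaning of $T^t$.
\end{lemma}

\begin{proof}
Let $x$ be the exceptional variable. The valuation $\nu_{\mu',\rho'}$ of $T^t$ restricts to $\nu_{\mu,\rho}$, where $\mu$ is the restriction of $\mu'$. Since $M_j^t=x^{d_j-1}M_j$, we have $\rho_j=\rho'_j+\mu'(x)$ for all active $j$. So every term keeps its value of $\nu-\lambda$. Hence it keeps $\varepsilon$, while $b/\varepsilon$ and $\Phi_j(b/\varepsilon)$ undergo the associated map.

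This map preserves the integer lattice. Every vertex of $\Delta^t$ comes from a vertex of $\Delta$, with corresponding terms, and so it is not removable. By Proposition \ref{transport} (3) and (4), the $\ell_z$ form a cleaning. It leaves all these vertices in place and non-removable.
\end{proof}

\noindent\fbox{\textbf{Case}: $e_m=1$}
\smallskip

Prepare the tower and keep blowing up the point. If $\Delta\neq\emptyset$, its vertex drops by $1$ each time, which is absurd. If $\Delta=\emptyset$, then $J_m=0$, so the axis $V_m$ is admissible, and all $\ell_z$ vanish. By Lemma \ref{alg} (2), $V_m$ becomes algebraic. After blowing it up, its strict transform is empty. This contradicts Proposition \ref{transport} (1).

\medskip

From now on $e_m=2$. Then $J_m\neq0$, so $\Delta\neq\emptyset$.

\begin{lemma}\label{reach}
Start from a prepared minimal tower, and make finitely many toric moves centered at points. The sequence can be continued by finitely many toric moves followed by one non-toric move.
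\end{lemma}

\begin{proof}
If no move has been made, we first blow up the point. We give a rule for the later centers, and suppose that it produces an infinite sequence of toric moves.

\smallskip
Step 1. \emph{Only one variable, say $x$, is vertical.}

We blow up the axis $\{y=0\}$ if it is admissible and algebraic, and the point otherwise. The $y$-chart of a point blow up leads to Step 2. Suppose that this never occurs. Each blow up of the axis lowers the least height in $\Delta$ by $1$, and the $x$-chart preserves it. So eventually all moves are point blow ups in the $x$-chart.

Since $|v|\geq1$ on $\Delta$ at all times, this forces $\Delta\subset\{v_2\geq1\}$. So the axis is admissible. The $\ell_z$ are multiples of $x$ with exponents in $\Delta_j\subset\Delta$, so they vanish. By Lemma \ref{alg} (2) the axis becomes algebraic, a contradiction.

\smallskip
Step 2. \emph{Both variables are vertical.}

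We blow up an admissible axis if there is one, and the point otherwise. This is allowed by Lemma \ref{alg} (1). Infinitely many of these moves are centered at points.

Consider the horizontal distance plus the vertical distance between the two extreme vertices of $\Delta$. It is unchanged when an axis is blown up. As long as it is positive, it drops when the point is blown up. So eventually $\Delta$ has a single vertex $v$. The point is then the center only if $v_1<1$ and $v_2<1$. Hence $|v|$ drops at every move, a contradiction.
\end{proof}

\subsection{Termination of the procedure}

Call a prepared minimal tower \emph{reduced} if $\{x=0\}$ is the only member of $E_m$, and the leftmost vertex $(\alpha,\beta)$ of $\Delta$ has $\alpha<1$. Then $\beta>0$. We put
$$(\alpha_j,\beta_j)=\Phi_j(\alpha,\beta),\qquad\text{so that }\ \beta_j=\kappa_j\beta .$$
By \eqref{nested}, $\alpha_j$ is a non-increasing function of $j$.

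Consider the last move of a sequence as in Lemma \ref{reach}. It is the blow up of a point $Q$ carrying a prepared tower, and the successor is given by $t=t_0\neq0$, where $t=y/x$. Let $\delta\geq1$ be the minimum of $|v|$ on the polygon $\Delta$ at $Q$, and let $\Gamma$ be the face where it is attained.

After the move we have $\ord_xJ_m\geq\delta-1$, by Proposition \ref{transport} (3) and Lemma \ref{compare}. For the same reason, a blow up of the axis $\{x=0\}$ lowers this bound by $1$. We can therefore blow up this axis $\lfloor\delta\rfloor-1$ times; it is algebraic each time by Lemma \ref{alg} (1). Then we prepare. Call the resulting tower $T^*$, and mark its data with a star.

\begin{proposition}\label{jump}
The tower $T^*$ is reduced, and $\alpha^*=\delta-\lfloor\delta\rfloor$. Moreover:
\begin{enumerate}
\item We have $\alpha_j^*<2$ for all active $j$, and $\alpha^*_j$ is an integer for at most one group.
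\item If no $\alpha_j^*$ is an integer, then $\beta^*$ is at most the difference of the heights of the ends of $\Gamma$.
\item Suppose $\alpha^*_i$ is an integer. Let $[\theta_1,\theta_2]$ be an interval containing the heights of $\Phi_i(\Gamma)$, with $\theta_1$ or $\theta_2$ an integer. Then $\beta^*_i\leq\theta_2-\theta_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The only member of $E_m^*$ is $\{x=0\}$, so we regard $r^*_j$ and $w^*_j$ as numbers. For the moment we \emph{define} $\alpha^*=\delta-\lfloor\delta\rfloor$ and $\alpha_j^*=w_j^*+\kappa_j\alpha^*$. We have $\Delta^*\subset\{v_1\geq\alpha^*\}$. Let $\beta^*$ be the least height of $\Delta^*$ on the line $v_1=\alpha^*$, or $\infty$ if $\Delta^*$ misses this line. The bounds (2) and (3) will show that $\beta^*$ is finite, and hence that $T^*$ is reduced with these data. The computation of the weights in Lemma \ref{toric} gives
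\begin{equation}\label{sum}
|\Phi_j(v)|=\alpha_j^*+\lfloor\delta\rfloor\qquad\text{for } |v|=\delta .
\end{equation}

(1) By Lemma \ref{num} (3) we have $\alpha^*_j<\omega_j^*<2$. Let $j<m$ be non-neutral. Then $r_j^*+d_j>1$ by Lemma \ref{num} (1), and $r^*_j\geq d_j-1$ by the formula for $M^t_j$. So $r^*_j>0$. Consequently $\alpha_j^*=r_j^*+d_j\alpha^*_{j+1}$ is positive, and it exceeds $1$ as soon as $\alpha^*_{j+1}\geq1$.

Thus the value $1$ is taken by at most one group, and the value $0$ only by the group of $m$. If $\alpha^*=0$, then $\alpha_j^*=w_j^*<1$ for all $j$, by Lemma \ref{num} (2). This proves (1).

\smallskip
Next we compute $\beta^*$. For each member of $\cG$ at $Q$, take the terms with $|b|=\varepsilon\delta$, and set $x=1$, $y=t$. We obtain polynomials
$$\Psi(Z)=\sum_I\psi_I(t)Z^I$$
in the active variables. All terms of $\psi_IZ^I$ have the same $\varepsilon=\varepsilon_I\geq0$, and those with $\varepsilon_I=0$ form the core.

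The coordinates of $T^*$ are $x$, $t-t_0$, and elements $z/x^{\lfloor\delta\rfloor}-\varphi_z$ with $\varphi_z\in k[[x,t-t_0]]$. By Proposition \ref{transport} (3) and the definition of a cleaning, $\ord_x\varphi_z\geq\alpha_j^*$ for $z\in Z_j$. Let $\eta_z\in k[[t-t_0]]$ be the coefficient of $x^{\alpha^*_j}$ in $\varphi_z$. It is zero unless $\alpha_j^*$ is an integer. Up to powers of $x$ and units, the terms of $\cG^*$ with $b_1=\varepsilon\alpha^*$ are those of
$$\Psi(Z+\eta)=\sum_I\psi^*_IZ^I .$$
Therefore
$$\beta^*=\min\{\ord_{t_0}(\psi_I^*)/\varepsilon_I\mid\varepsilon_I>0\},$$
where the minimum also runs over the members of $\cG$. A nonzero Laurent polynomial whose exponents lie in an interval of length $N$ has order at most $N$ at $t_0\neq0$. We use this fact twice.

\smallskip
(2) Here $\eta=0$. The exponents of $\psi_I$ lie in an interval whose length is $\varepsilon_I$ times the difference of heights, and some $\psi_I$ with $\varepsilon_I>0$ is nonzero.

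\smallskip
(3) By (1), $\eta$ is supported on the group of $i$. Put $\theta=\theta_2-\theta_1$, and suppose $\kappa_i\beta^*>\theta$. The interval $[\theta_1,\theta_2]$ contains $\lfloor\theta\rfloor+1$ consecutive integers. So there are Laurent polynomials $\tilde\eta_z$ in $t$, with exponents in this interval and supported on the same group, such that $\ord_{t_0}(\tilde\eta_z-\eta_z)>\theta$. Write
$$\Psi(Z+\tilde\eta)=\sum_I\tilde\psi_IZ^I,\qquad
\tilde\psi_I=\sum_{I'}\binom{I+I'}{I}\psi^*_{I+I'}\,(\tilde\eta-\eta)^{I'} .$$
Here $\varepsilon_{I+I'}=\varepsilon_I-|I'|\kappa_i$. It follows that $\ord_{t_0}\tilde\psi_I>\varepsilon_I\theta/\kappa_i$ whenever $\varepsilon_I>0$.

On the other hand, by \eqref{sum} each monomial of $\tilde\eta$ is the dehomogenization of a Laurent monomial $\bx^{\Phi_i(v)}$ with $|v|=\delta$. Substituting it adds $\kappa_i(v,1)$ to a type. So for every term of $\tilde\psi_IZ^I$ with $\varepsilon_I>0$, the height of $\Phi_i(b/\varepsilon_I)$ lies in $[\theta_1,\theta_2]$. The exponents of $\tilde\psi_I$ therefore lie in an interval of length $\varepsilon_I\theta/\kappa_i$.

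We conclude that $\tilde\psi_I=0$ for $\varepsilon_I>0$. In other words, $\Psi(Z)=\Psi_0(Z-\tilde\eta)$, where $\Psi_0$ is the core. Since $\Gamma$ is not empty, $\tilde\eta\neq0$. Let $ct^N$ be the leading term of the vector $\tilde\eta$, and let $v$ be the corresponding point of the line $|v|=\delta$. No term of $\Psi$ lies higher than $v$, and the terms at $v$ are those of $\Psi_0(Z-ct^N)$. By Lemma \ref{num} (4) they do not reduce to the core. Hence $v$ is an end of $\Gamma$, and it is removable. This is impossible, because the tower at $Q$ is prepared.

This completes the proof of Proposition \ref{jump}.
\end{proof}

For surfaces, the idea of absorbing a jump by an earlier halving of $\beta$ is well known (cf.\ \cite{HW}). Here the halving does not always suffice, and we need a second counter. For a reduced tower we set
$$\ind=\min\{j\ \text{active}\mid\alpha_j\leq1\ \text{and}\ \beta_j<1\},$$
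and $\ind=m+1$ if there is no such $j$.

\begin{proof}[Proof of Theorem \ref{main}]
Only the case $e_m=2$ remains. Reduced towers exist by Lemmas \ref{prepare}, \ref{reach} and Proposition \ref{jump}. Choose one, $T$, for which $(\ind,\beta)$ is lexicographically least. This is possible since $\beta\in L_m^{-1}\mathbb Z_{>0}$. We construct a reduced tower with a smaller pair.

\smallskip
Step 1. \emph{Choice of $y$.}

Fix an infinite sequence of bad positions, starting from that of $T$ and obtained by point blow ups. By Proposition \ref{transport} it defines a sequence of infinitely near points of $\operatorname{Spec}A_m$. After replacing $y$ by a suitable $y-\phi(x)$, one of the following holds.
\begin{enumerate}
\item[(A)] Finitely many origins of $x$-charts are followed by the origin of a $y$-chart.
\item[(B)] All the points are origins of $x$-charts.
\end{enumerate}
This replacement does not affect the terms with $b_1=\varepsilon\alpha$. So $(\alpha,\beta)$ is still the leftmost vertex, and it is not removable. Prepare the tower again; the pair $(\ind,\beta)$ is unchanged. In case (B), Lemma \ref{toric} shows that $\Delta\subset\{v_2\geq1\}$, and by \eqref{nested} the same holds for every $\Delta_j$.

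In case (A) we follow the fixed sequence up to and including the $y$-chart. In case (B) we follow it for one year. Then we apply Lemma \ref{reach} and Proposition \ref{jump}, and obtain $Q$, $\Gamma$ and $T^*$.

\smallskip
Step 2. \emph{Either $\beta^*<\beta$, or there is an $i$ with $\alpha_i^*=1$ and $\beta^*_i<1$.}

Let $\mu_1,\mu_2$ be the orders at $Q$ of the initial coordinates $x,y$. They are coprime positive integers, and $\mu_1\geq2$ in case (A). By Lemma \ref{toric}, the face $\Phi_j(\Gamma)$ is the image of the face of the initial $\Delta_j$ on which $\mu_1v_1+\mu_2v_2$ is least. The initial heights $v_2$ on that face lie in $[0,\beta_j]$, and in $[1,\beta_j]$ in case (B). Since $t=y^{\mu_1}/x^{\mu_2}$ in the initial coordinates, the height at $Q$ is $v_2/\mu_1$ plus a constant.

If no $\alpha^*_j$ is an integer, Proposition \ref{jump} (2) gives $\beta^*\leq\beta/2$ or $\beta^*\leq\beta-1$.

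Suppose $\alpha^*_i$ is an integer. By \eqref{sum} the supporting line of the face of $\Delta_i$ contains lattice points. Up to an integer constant, the height at $Q$ is then $(v_2-b_0)/\mu_1$, for an integer $b_0$ with $0\leq b_0<\mu_1$. We apply Proposition \ref{jump} (3) with the following intervals, translated by that constant.
$$\begin{array}{l|l|l}
\text{case}&\text{interval}&\text{conclusion}\\ \hline
\mu_1=1&[1,\ \beta_i]&\beta_i^*\leq\beta_i-1\\
\mu_1\geq2,\ b_0=0&[0,\ \beta_i/\mu_1]&\beta_i^*\leq\beta_i/2\\
b_0\geq1,\ \beta_i>1&[-1,\ (\beta_i-1)/\mu_1]&\beta^*_i\leq1+(\beta_i-1)/2<\beta_i\\
b_0\geq1,\ \beta_i\leq1&[-b_0/\mu_1,\ 0]&\beta_i^*<1
\end{array}$$
In the first three cases $\beta^*<\beta$. In the last case $(\alpha_i^*,\beta_i^*)\in\Delta^*$ by \eqref{nested}, so $\alpha_i^*+\beta_i^*\geq1$. The integer $\alpha_i^*<2$ is therefore equal to $1$.

\smallskip
Step 3. \emph{Conclusion.}

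Suppose $j=\ind\leq m$. The region $\{v_1\leq1,\ v_2<1\}$ is preserved by the maps of all toric moves, and it contains $(\alpha_j,\beta_j)$. So $\Delta_j$ at $Q$ contains a point with $|v|<2$. By \eqref{sum} we get
\begin{equation}\label{last}
\alpha^*_{\ind}<1\qquad\text{if }\ind\leq m .
\end{equation}

If $\beta^*<\beta$, then \eqref{last} gives $\ind^*\leq\ind$. Otherwise take $i$ as in Step 2. Then $\ind^*\leq i$. Since $\alpha^*_i=1$ and $\alpha_j^*$ is non-increasing in $j$, \eqref{last} gives $i<\ind$.

In both cases $(\ind^*,\beta^*)<(\ind,\beta)$, contrary to the choice of $T$. Hence no position is bad.

This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We check that all positions which can be reached are small.

(1) By Lemma \ref{fiber}, the successors lie in the projective space of $\Dir(\cF)/T_PC$. By the first part of Step 1 of Proposition \ref{transport}, with $h=1$, the dimension of the directrix does not increase; that argument does not use smallness. If $C$ is the point, the successors lie on a line. If $C$ is a curve, there is at most one successor, so the new singular locus is quasi-finite over the old one near it. In both cases the successors are small.

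In the monomial case, the filtration contains elements $(h_i,p^{c_i})$ with initial forms $x_i^{p^{c_i}}$ for $i\leq\tau$, and a nonconstant monomial in $x_{\tau+1},\dots,x_n$ at a positive level. So $\dim\Dir(\cF)\leq n-\tau$. Since $h_1,\dots,h_\tau,x_{\tau+1},\dots,x_n$ is a system of parameters, $\dim_P\Sing(\cR)\leq n-\tau-1$.

(2) Suppose that after some permissible blow ups the singular locus contains an irreducible subvariety of dimension at least $2$. Let $v$ be the order along it. Let $N$ be the sum of the values of $v$ on the exceptional ideals of these blow ups. Then $v(\cR)\geq N+1$. Each center has codimension at most $n$, so the log discrepancy of $v$ is at most $(n-1)N+n-2$. This is less than $(n-1)v(\cR)$, contrary to the assumption.
\end{proof}

We close with three remarks.

\begin{remark}[The range $\tau\geq n-2$]
The reduction to the monomial case in \cite[\S4]{KM1} is valid in all dimensions and never lowers $\tau$. Together with Corollary \ref{cor} (1), it solves Problem 1 whenever $\tau\geq n-2$. It also gives back the full local theorem of \cite{KM1} for $n=3$, since the monomial case with $\tau=0$ is combinatorial.
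\end{remark}

\begin{remark}[The choice of the curve matters]
In \cite[\S5.3]{KM1} a curve is blown up whenever the singular locus contains one. From dimension $4$ on, blowing up curves carelessly can fail even if all positions are small, as is known from Spivakovsky \cite{S}. For instance, in characteristic different from $2$ the double locus of $z^2+x^3y^4+xw^4$ consists of two lines. The $x$-chart of the blow up of $\{z=x=w=0\}$ gives $z^2+xy^4+x^3w^4$, which is the same equation with $y$ and $w$ exchanged.
\end{remark}

\begin{remark}[Where the argument stops]
One would like to remove the second alternative from Theorem \ref{main}, and we have not done so. Once the singular locus contains a surface, Lemma \ref{light} can fail. Cleaning may then raise the residual order at a stage of dimension at least three, as in Moh \cite{M} and in the cycles of Hauser--Perlega \cite{HP1}. Also, several groups may then be cleaned at once, so that Proposition \ref{jump} (1) is lost.
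\end{remark}

\end{document}
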